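\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\op}{\operatorname}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\D}{\mathbf D}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\N}{\mathbf N}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\T}{\mathbf T}
\newcommand{\K}{\mathscr K}
\newcommand{\Q}{\mathscr Q}
\newcommand{\sP}{\mathscr P}
\newcommand{\QTh}{\op{QTh}}
\newcommand{\Con}{\op{Con}}
\newcommand{\con}{\op{con}}
\newcommand{\hgt}{\op{ht}}
\newcommand{\vare}{\varepsilon}

\keywords{quasivariety, quasi-equational theory, semilattice with operators,
distributive algebraic lattice}
\subjclass[2020]{08C15, 08A30, 06A12, 06B15}

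\begin{document}

\title[Q-lattices and equality]%
{Lattices of Quasi-equational Theories and Semilattices with Operators
and Equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adaricheva and Nation represented every lattice of quasi-equational theories
as the congruence lattice of a semilattice with operators. We add three
axioms, describing equality, that make the representation exact. These axioms
restrict the lattice even in the finite case: there is a twelve-element
semilattice with one operator whose congruence lattice is not the lattice of
theories of any quasivariety. On the other hand, every distributive algebraic
lattice with a compact greatest element is the lattice of theories of a
quasivariety of algebras. This settles the distributive case of the
Birkhoff--Mal'cev problem for algebras.
\end{abstract}

\maketitle

\section{Background and terminology}

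The aim of this paper is to compare the lattices $\QTh(\K)$, consisting of the
quasi-equational theories that extend the theory of a quasivariety $\K$, with
the congruence lattices of semilattices with operators. The problem of
describing the former, or their duals $\op{L}_q(\K)$, goes back to Birkhoff
and Mal'cev. Adaricheva and Nation \cite{AN1} proved that every lattice of the
first kind is of the second kind. They noted that the converse fails for the
chain $\omega+1$, because this lattice has no compact element that could be
the theory of $x\approx y$. That obstacle is absent when the greatest element
is compact, and it is natural to ask whether the converse then holds.

We prove three results. Theorem~\ref{exact} turns the representation into an
equivalence, by requiring the semilattice to carry an abstract equality.
Theorem~\ref{counter} shows that this requirement excludes some finite
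lattices, so the answer to the question above is negative.
Theorem~\ref{distr} shows that the answer is positive for distributive
lattices, where no conditions are needed beyond algebraicity and compactness
of the greatest element.

Our terminology is that of Gorbunov \cite{G} and of \cite{AN1}. Structures are
nonempty. A signature may contain any number of finitary operation and
relation symbols, and equality always belongs to the language. An
\emph{identity} is a universally quantified atomic formula. An element of a
structure is \emph{trivial} if it satisfies every atomic formula in one
variable, i.e., if it forms a one-element substructure on which all relations
hold. The image of a homomorphism is regarded as a substructure of the
codomain. We write $\op{Q}(\A)$ for the quasivariety generated by $\A$, and
use the following standard facts from \cite{G}.
\begin{itemize}
\item Every nontrivial member of $\op{Q}(\A)$ embeds into a reduced power of
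$\A$ modulo a proper filter.
\item The join $\Q_1\vee\Q_2$ of two quasivarieties consists of the structures
embeddable into some $\A_1\times\A_2$ with $\A_i\in\Q_i$.
\item A quasivariety contains its free structures, and these depend only on
its identities.
\end{itemize}

An \emph{operator} on a join semilattice with $0$ is a map preserving joins
and $0$. Given $\K$, let $\F=\F_{\K}(\omega)$ be the $\K$-free structure on
$x_0,x_1,\dots$, and let $\T_{\K}$ be the semilattice of compact
$\K$-congruences of $\F$. Its elements are the finite joins of the
$\K$-congruences $\con_{\K}\alpha$ generated by atomic formulae $\alpha$. We
have $\con_{\K}\beta\leq\bigvee_j\con_{\K}\alpha_j$ exactly when $\K$
satisfies $\&_j\,\alpha_j\Rightarrow\beta$. Each endomorphism $\vare$ of $\F$
induces an operator $\widehat\vare$ with
$\widehat\vare(\con_{\K}\alpha)=\con_{\K}\vare\alpha$. The theorem that we
refine is Theorem~5 of \cite{AN1}.

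\begin{thm}[Adaricheva and Nation]\label{AN}
For every quasivariety $\K$,
\[
\QTh(\K)\cong
\Con(\T_{\K},\vee,0,\{\widehat\vare:\vare\in\op{End}\F\}).
\]
\end{thm}

Several partial converses are known. Gorbunov and Tumanov treated semilattices
without operators (Theorem~5.2.8 of \cite{G}), and Adaricheva and Nation
\cite{AN2} treated groups of operators on a semilattice with $0$ and $1$.
Nation \cite{N} proved the full converse for languages without equality.
Further properties of these congruence lattices, and further representations,
appear in \cite{HNN,NN} and in the monograph of Adaricheva, Hyndman, Nation
and Nishida \cite{AHNN}. By Theorem~\ref{counter}, no list of properties valid
in all congruence lattices of semilattices with operators can characterize
even the finite lattices $\QTh(\K)$.

On the distributive side, Tumanov \cite{T} represented every finite
distributive lattice as a lattice of quasivarieties. In \cite{AHNN}, a
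distributive algebraic lattice is represented as $\QTh(\K)$ when it is also
dually algebraic and has a compact greatest element, and in general after a
new greatest element has been adjoined. For equational theories there is a
result of Je\v zek, Pudl\'ak and T\r uma \cite{JPT} that assumes infinite
distributivity. Theorem~\ref{distr} needs no such extra hypothesis and no new
element, and it uses no relation symbols.

\section{Semilattices with operators and equality}

Let $\bS=(S,+,0,M)$, where $M$ is a monoid acting by operators on the
semilattice $(S,+,0)$. The action need not be faithful. For $\sigma\in M$ and
$d:M\times M\to S$, put
\[
d_n(f,g)=\sum_{i<n}d(f\sigma^i,g\sigma^i).
\]
We call the pair $(\sigma,d)$ an \emph{equality} on $\bS$ if the following
hold.
\begin{enumerate}
\item[(E1)] For all $f,g,h\in M$,
\[
d(f,f)=0,\qquad d(f,g)\leq d(f,h)+d(g,h),\qquad d(hf,hg)=h\,d(f,g).
\]
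\item[(E2)] For all $f,g\in M$ there is $h\in M$ with $d(h,f)=0$ and
$h\sigma=g$.
\item[(E3)] For all $s\in S$ and $k\in M$ there is $n\geq1$ such that, for all
$f,g\in M$,
\[
fs\leq gs+d_n(f,g)\qquad\text{and}\qquad d(fk,gk)\leq d_n(f,g).
\]
\end{enumerate}
One should think of $M$ as the substitutions, of $\sigma$ as the shift of
variables, and of $d(f,g)$ as the formula $fx_0\approx gx_0$. The ingredients
are familiar from algebraic logic: compare Lawvere's treatment of equality
\cite{La} and the calculus of substitutions in \cite{ACCL}. The next theorem
is an analogue for quasivarieties of Nurakunov's description of lattices of
equational theories by enriched monoids \cite{Nu}.

\begin{thm}\label{exact}
The following are equivalent for a lattice $\bL$.
\begin{enumerate}
\item $\bL\cong\QTh(\K)$ for a quasivariety $\K$ of structures.
\item $\bL\cong\Con\bS$ for a semilattice with operators $\bS=(S,+,0,M)$ that
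admits an equality $(\sigma,d)$.
\end{enumerate}
The equivalence remains true if we require in \textup{(1)} that $\K$ consist
of algebras, and in \textup{(2)} that the values of $d$ generate $(S,+,0)$.
\end{thm}

\begin{proof}
Assume (1), and let $M=\op{End}\F$ act on $\T_{\K}$ as in Theorem~\ref{AN}.
Put $\sigma x_i=x_{i+1}$ and $d(f,g)=\con_{\K}(fx_0\approx gx_0)$. Then (E1)
is clear. For (E2), let $hx_0=fx_0$ and $hx_{i+1}=gx_i$. For (E3), take $n$ so
large that the term $kx_0$, and some finite set of formulae generating $s$,
involve only $x_0,\dots,x_{n-1}$. If there are no relation symbols, then every
$\con_{\K}\alpha$ is a value of $d$.

Now assume (2). Taking $h=f$ in (E1) shows that $d$ is symmetric. So for each
$a\in S$ the condition $d(f,g)\leq a$ defines an equivalence relation on $M$.
Let $A_a$ be the set of its classes $[f]$, and let $\bar f$ denote the
assignment $x_i\mapsto[f\sigma^i]$. By induction from (E2), for any
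$f_0,\dots,f_{n-1}\in M$ there is $h\in M$ with
\begin{equation}\label{tuple}
d(h\sigma^i,f_i)=0\qquad(i<n).
\end{equation}
Thus every assignment in $A_a$ agrees with some $\bar h$ on any given finite
set of variables.

For each $k\in M$ take an operation symbol $o_k$, and for each $s\in S$ a
relation symbol $R_s$, with arities $n$ supplied by (E3). Make $A_a$ into a
structure $\A_a$ by setting
\begin{align*}
o_k([f],[f\sigma],\dots,[f\sigma^{n-1}])&=[fk],\\
R_s([f],[f\sigma],\dots,[f\sigma^{n-1}])&\iff fs\leq a.
\end{align*}
These definitions cover all tuples by \eqref{tuple}, and they are unambiguous
by (E3). Let $\K$ be the quasivariety generated by the $\A_a$.

For each term $t$ there is $k_t\in M$ such that $t$ has the value $[fk_t]$
under $\bar f$, for all $f$ and $a$. Indeed, we can take $k_{x_i}=\sigma^i$.
If the statement holds for $t_0,\dots,t_{n-1}$, choose $h$ as in \eqref{tuple}
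for $f_i=k_{t_i}$. By (E1), the value of $t_i$ is $[fh\sigma^i]$, so the value
of $o_k(t_0,\dots,t_{n-1})$ is $[fhk]$. For the same $h$, the formula
$R_s(t_0,\dots,t_{n-1})$ holds under $\bar f$ exactly when $fhs\leq a$. Also,
$t\approx u$ holds under $\bar f$ exactly when $f\,d(k_t,k_u)\leq a$. Hence
every atomic formula $\alpha$ has an element $|\alpha|\in S$ such that
\[
\A_a\models\alpha[\bar f\,]\iff f|\alpha|\leq a
\qquad(f\in M,\ a\in S).
\]
It follows that $\K$ satisfies $\&_j\,\alpha_j\Rightarrow\beta$ if and only if
$|\beta|\leq\sum_j|\alpha_j|$; for the forward implication take $f=1$ and
$a=\sum_j|\alpha_j|$. So $\con_{\K}\alpha\mapsto|\alpha|$ extends to an
embedding of $\T_{\K}$ into $(S,+,0)$. It is onto, since
$|R_s(x_0,\dots,x_{n-1})|=s$. If the values of $d$ generate $(S,+,0)$, then it
remains onto when the relation symbols are omitted, since
$d(k,l)=|o_k(x_0,\dots)\approx o_l(x_0,\dots)|$.

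It remains to compare the operators. Given a substitution $\vare$ and an
integer $n$, choose $h$ as in \eqref{tuple} for $f_i=k_{\vare x_i}$. Then
$|\vare\alpha|=h|\alpha|$ for every $\alpha$ in the variables
$x_0,\dots,x_{n-1}$. Conversely, given $h\in M$, the substitution
$\vare x_i=o_{h\sigma^i}(x_0,\dots)$ satisfies $|\vare\alpha|=h|\alpha|$ for
all $\alpha$. Thus the two sets of operators have the same restrictions to
finite subsets of $S$, and so they determine the same congruences.
Theorem~\ref{AN} now gives $\QTh(\K)\cong\Con\bS$.
\end{proof}

A lattice may be the congruence lattice of many different semilattices with
operators. So Theorem~\ref{exact} alone does not show that any finite lattice
is excluded. We turn to that question next.

\section{A finite congruence lattice that is not a lattice of theories}

Throughout this section, $S=\{0,1,2\}\times\{0,1,2,3\}$, and the pair $(i,j)$
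is written $ij$. Let $+$ be the componentwise maximum, let
\[
p(i,j)=(\max(i-1,0),\ \max(j-1,0)),
\]
and put $\bS=(S,+,00,p)$. Clearly $p$ is an operator.

\begin{thm}\label{counter}
There is no quasivariety $\K$ of structures, in any signature, such that
$\QTh(\K)\cong\Con\bS$.
\end{thm}

By Sections~5 and~7 of \cite{AN1}, the finite lattice $\Con\bS$ has an
equa-interior operator with all the properties (I1)--(I9) listed there.

The proof has three steps. We first recover from the lattice which
subquasivarieties are defined by identities. Next we use a fiber product to
obtain a homomorphism defined on a direct product of two free structures.
Finally we show that no such homomorphism can exist. It is convenient to work
with the dual lattice.

\begin{lm}\label{dual}
$\Con\bS$ is dually isomorphic to the subalgebra lattice $\op{Sub}\bS$.
\end{lm}

\begin{proof}
The congruences $\theta$ of the finite semilattice $(S,+)$ correspond dually
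to the meet-closed subsets $H$ that contain the greatest element \cite{FN}.
Here $h\in H$ when ${\downarrow}h$ is a union of $\theta$-classes, and
$x\mathrel\theta y$ when $x$ and $y$ lie below the same members of $H$. Put
$p^+(i,j)=(\min(i+1,2),\min(j+1,3))$, so that $p(x)\leq h$ is equivalent to
$x\leq p^+(h)$. Then $\theta$ respects $p$ if and only if $H$ is closed under
$p^+$. The map $(i,j)\mapsto(2-i,3-j)$ turns meets into joins and $p^+$ into
$p$.
\end{proof}

Suppose now, for a contradiction, that $\op{L}_q(\K)\cong\op{Sub}\bS$, and fix
an isomorphism. For $z\in S$, let $\K_z$ be the subquasivariety corresponding
to ${\downarrow}z$, and let $\Q_z$ correspond to the subalgebra
$\la z\ra=\{z,p(z),p^2(z),\dots\}$. We shall need the following instances:
\begin{gather*}
\la11\ra=\{00,11\},\qquad\la12\ra=\{00,01,12\},\qquad
\la21\ra=\{00,10,21\},\\
\la13\ra=\{00,01,02,13\},\qquad\la23\ra=\{00,01,12,23\}.
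\end{gather*}
The \emph{height} $\hgt\A$ of $\A\in\K$ is the greatest element of the
subalgebra corresponding to $\op{Q}(\A)$. Thus $\A\in\K_z$ if and only if
$\hgt\A\leq z$, and only trivial structures have height $00$. Moreover,
$\Q_{\hgt\A}\subseteq\op{Q}(\A)$, and each member of $\Q_z$ has its height in
$\la z\ra$.

Let $\F_z$ be the $\K_z$-free structure on $x_0,x_1,\dots$. For $y\leq z$
there is a natural surjection $\F_z\to\F_y$.

\begin{lm}\label{height}
The following hold.
\begin{enumerate}
\item If $h:\A\to\B$ is a homomorphism in $\K$, then
$\hgt h(\A)\leq\hgt\A$.
\item $\F_z$ has height $z$ and generates $\Q_z$.
\item The natural map $\F_{y+z}\to\F_y\times\F_z$ is an embedding.
\end{enumerate}
\end{lm}

\begin{proof}
For a subquasivariety $\Q$, let $\gamma\Q$ consist of the members of $\K$ that
satisfy all the identities of $\Q$. Let $ij$ be the greatest element of the
subalgebra $E$ corresponding to $\gamma\Q$. Each member of $\Q_{ij}$ is a
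subdirect product of a member of $\Q_{i0}$ and a member of $\Q_{0j}$. Both
factors lie in $\gamma\Q$, being homomorphic images. Hence
\[
ij\in(E\cap\la i0\ra)\vee(E\cap\la 0j\ra).
\]
The join of two subalgebras consists of the sums of their elements, so $i0$
and $0j$ belong to $E$. These generate ${\downarrow}ij$, and therefore
$\gamma\Q=\K_{ij}$.

Consequently there is a closure operator $z\mapsto\bar z$ on $S$ with
$\gamma\Q_z=\gamma\K_z=\K_{\bar z}$, and it fixes $00$. We show that it is the
identity. Let $n$ be closed and put $m=\hgt\F_n$. Then $m\leq n$, and
$\bar m=n$ because $\F_n\in\K_m$. If $\bar y=n$, then $\Q_y$ has the same
identities as $\K_n$, so $\F_n\in\Q_y$ and $m\in\la y\ra$. In particular, the
elements with closure $n$ form the interval $[m,n]$.

Suppose that $m<n$; then $m\neq00$. If $y$ covers $m$ in $[m,n]$, then
$m=p^k(y)$ for some $k\geq1$. Since $p$ lowers every nonzero coordinate, $y$
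has only one nonzero coordinate. So $m$ lies on a coordinate axis. The element
$n$ lies on the same axis, since otherwise raising the zero coordinate of $m$
would give a cover in $[m,n]$ with two nonzero coordinates. We have shown that
any two distinct elements with the same closure lie on a common axis. But if
$e$ is the atom on the other axis, then $m+e$ and $n+e$ are distinct, have the
same closure, and lie on neither axis. This contradiction shows that $m=n$.

Thus every $\K_z$ is defined within $\K$ by identities, which gives (1). We
have also seen that $\hgt\F_z=z$ and $\F_z\in\Q_z$, which gives (2). Finally,
$\K_y\vee\K_z=\K_{y+z}$ because the lattice $S$ is distributive. So the
identities of $\K_{y+z}$ are those common to $\K_y$ and $\K_z$, which is (3).
\end{proof}

In view of (3), we regard $\F_{12}$ as the substructure of
$\F_{10}\times\F_{02}$ generated by the pairs $(x_i,x_i)$. Below, a star
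denotes the reduced power of structures and maps modulo a filter. For a fixed
filter, this construction preserves embeddings, finite products and fiber
products.

\begin{lm}\label{product}
There is a homomorphism $\varphi$ from $\F_{10}\times\F_{02}$ to a member of
$\Q_{23}$ whose restriction to $\F_{12}$ is an embedding.
\end{lm}

\begin{proof}
Let $\bP$ be the substructure of $\F_{21}\times\F_{13}$ consisting of the
pairs whose components have the same image in $\F_{11}$. By
Lemma~\ref{height}(3), the natural map $\delta:\F_{23}\to\bP$ is an embedding.

\emph{Claim a. $\bP\in\Q_{23}\vee\K_{12}$.}
Let $z\neq00$ belong to the subalgebra corresponding to $\op{Q}(\bP)$. It
suffices to show that $z=23$ or $z\leq12$. As $\F_z\in\op{Q}(\bP)$, some
reduced power $\bP^*$ has a substructure $\G$ of height $z$. Let
$\G_1\leq\F_{21}^*$ and $\G_2\leq\F_{13}^*$ be its projections, and let
$\G_0\leq\F_{11}^*$ be their common image. By Lemma~\ref{height},
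\[
z=\hgt\G_1+\hgt\G_2,\quad \hgt\G_1\in\la21\ra,\quad
\hgt\G_2\in\la13\ra,\quad \hgt\G_0\in\la11\ra.
\]
If $\hgt\G_0=11$, then $\G_1$ and $\G_2$ have height at least $11$. Their
heights are then $21$ and $13$, and $z=23$.

Otherwise $\G_0$ is trivial. Since $\F_{21}^*$ embeds naturally into
$\F_{20}^*\times\F_{11}^*$, the structure $\G_1$ then embeds into $\F_{20}^*$.
So its height is at most $20$ and lies in $\la21\ra$, whence
$\hgt\G_1\leq10$. In the same way $\G_2$ embeds into $\F_{03}^*$, whence
$\hgt\G_2\leq02$. Thus $z\leq12$.

\emph{Claim b. Let $\rho:\bP\to\B$ be the quotient by the least
$\Q_{23}$-congruence. Then $\rho\delta$ is an embedding.}
By Claim~a, there is a homomorphism from $\bP$ to some $\C\in\K_{12}$ which,
together with $\rho$, embeds $\bP$ into $\B\times\C$. Put
$\A=\rho\delta(\F_{23})$. Then $\F_{23}$ embeds into $\A\times\C$, so
$23\leq\hgt\A+12$, and hence $\hgt\A=23$. Therefore
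$\F_{23}\in\op{Q}(\A)$, and every identity of $\A$ holds in $\F_{23}$.

An endomorphism of $\F_{23}$ induces compatible endomorphisms of $\F_{21}$,
$\F_{13}$ and $\F_{11}$. It therefore induces endomorphisms of $\bP$ and of
$\B$ that commute with $\delta$ and $\rho$. It follows that $\ker\rho\delta$
is fully invariant. So each atomic formula in this kernel is an identity of
$\A$, and already holds in $\F_{23}$. This proves the claim.

Now $12\in\la23\ra$, so there is an embedding $\iota:\F_{12}\to\F_{23}^*$ for
some filter. The image of $\iota(\F_{12})$ in $\F_{21}^*$ has height at most
$12$ and in $\la21\ra$, hence at most $10$. Similarly, its image in
$\F_{13}^*$ has height at most $02$. So these two maps on $\F_{12}$ factor
through homomorphisms
\[
u:\F_{10}\to\F_{21}^*,\qquad v:\F_{02}\to\F_{13}^*.
\]
Their common image in $\F_{11}^*$ has height at most $10$ and in $\la11\ra$,
so it is a single point. Hence $u\times v$ maps all of $\F_{10}\times\F_{02}$
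into $\bP^*$. Put $\varphi=\rho^*\circ(u\times v)$. Its codomain $\B^*$ lies
in $\Q_{23}$, and its restriction to $\F_{12}$ is the embedding
$(\rho\delta)^*\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Take $\varphi$ from Lemma~\ref{product}. The only element of $\la23\ra$ below
$10$ is $00$, and its elements below $02$ are $00$ and $01$. By
Lemma~\ref{height}(1), we obtain the following.
\begin{enumerate}
\item[(i)] If $b\in\F_{02}$ is trivial, then $\varphi$ is constant on
$\F_{10}\times\{b\}$.
\item[(ii)] If $a\in\F_{10}$ is trivial, then
$\varphi(\{a\}\times\F_{02})\in\K_{01}$.
\end{enumerate}
For the same reason, (i) and (ii) hold for every ultrapower of $\varphi$.

Since $\F_{01}$ is nontrivial, we can fix an atomic formula
$\alpha(y_1,\dots,y_n)$, with $n\geq1$, that fails at some elements
$c_1,\dots,c_n$ of $\F_{01}$.

\emph{Claim a. For every finite conjunction $\beta(x)$ of atomic formulae in
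one variable, there are terms $t_1,\dots,t_n$ such that $\alpha(\mathbf t)$
and all the $\beta(t_j)$ hold identically in $\K_{11}$, while
$\alpha(\mathbf t)$ fails at the generators of $\F_{12}$.}
As $01\in\la12\ra$, there is an embedding $\kappa:\F_{01}\to\F_{12}^*$, the
filter being proper. The image of $\kappa(\F_{01})$ in $\F_{11}^*$ has height
at most $01$ and in $\la11\ra$, so it is trivial. Represent the elements
$\kappa(c_j)$ by families of terms. The set of indices at which these terms
satisfy $\alpha$, and each satisfy $\beta$, in $\F_{11}$ belongs to the
filter. The set of indices at which they satisfy $\alpha$ in $\F_{12}$ does
not. Choose an index in the first set and outside the second.

\emph{Claim b. There is an ultrafilter such that, for every $\A\in\K_{12}$,
the corresponding ultrapower $\A^\dagger$ has a trivial element.}
By Claim~a, every $\beta(x)$ as above has a solution in $\F_{01}$. Applying
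$\kappa$ gives a solution in $\F_{12}^*$, and hence there is one in $\F_{12}$.
So some ultrapower $\F_{12}^\dagger$ has an element satisfying all such
formulae at once. Every $\A\in\K_{12}$ admits a homomorphism from $\F_{12}$,
and homomorphisms preserve trivial elements.

\emph{Claim c. A member of $\K_{10}$ has at most one trivial element.}
Let $e_1,e_2$ be trivial in $\A\in\K_{10}$, and choose
$\psi:\F_{10}\to\A$ with $\psi(x_i)=e_i$ for $i=1,2$. Let $\G_i$ be the
substructure of $\F_{12}$ generated by $x_i$. By Claim~b there are trivial
elements
\[
g_i=(a_i,b_i)\in\G_i^\dagger\leq\F_{10}^\dagger\times\F_{02}^\dagger.
\]
Then $a_i$ and $b_i$ are trivial, and $\psi^\dagger(a_i)=e_i$. By (i),
$\varphi^\dagger(a_1,b_1)=\varphi^\dagger(a_2,b_1)$. So both
$\varphi^\dagger(g_1)$ and $\varphi^\dagger(g_2)$ lie in
$\varphi^\dagger(\{a_2\}\times\F_{02}^\dagger)$, which is in $\K_{01}$ by
(ii). Since $\varphi^\dagger$ embeds $\F_{12}^\dagger$, the substructure
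generated by $g_1$ and $g_2$ is in $\K_{01}$. Its first projection has height
below both $01$ and $10$, and so is trivial. Thus $a_1=a_2$, and $e_1=e_2$.

By Claim~c and the compactness theorem, there is a finite conjunction
$\beta(x)$ of atomic formulae such that $\K_{10}$ satisfies
\[
\beta(x)\ \&\ \beta(y)\implies x\approx y.
\]
Take terms $t_j(x_0,\dots,x_m)$ for this $\beta$ as in Claim~a. In $\F_{10}$
they all satisfy $\beta$, so they are all equal to one element $e$. This
element coincides with the trivial element of $\F_{10}^\dagger$, and so it is
trivial. Hence in $\F_{10}\times\F_{02}$ we have, for each $j$,
\[
t_j\big((x_0,x_0),\dots,(x_m,x_m)\big)=(e,t_j)
=t_j\big((e,x_0),\dots,(e,x_m)\big).
\]
Apply $\varphi$. The right-hand sides become the values of the $t_j$ under an
assignment in $\varphi(\{e\}\times\F_{02})$. By (ii), this structure lies in
$\K_{01}\subseteq\K_{11}$, so these values satisfy $\alpha$. The left-hand
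sides fail $\alpha$ in $\F_{12}$, and so do their images, because $\varphi$
embeds $\F_{12}$. This contradiction completes the proof.
\end{proof}

The last step substitutes equals for equals inside a homomorphism. This is
the step that has no counterpart in the equality-free setting of \cite{N},
where $\Con\bS$ is a lattice of theories.

\section{Distributive lattices of theories}

A quasivariety $\K$ is \emph{primitive} if each of its subquasivarieties is
defined within $\K$ by identities.

\begin{thm}\label{distr}
The following are equivalent for a distributive lattice $\D$.
\begin{enumerate}
\item $\D$ is algebraic and its greatest element is compact.
\item $\D\cong\QTh(\K)$ for a quasivariety $\K$ with finitely many relation
symbols.
\item $\D\cong\QTh(\K)$ for a primitive quasivariety $\K$ of algebras.
\end{enumerate}
If $C$ is the set of compact elements of $\D$, then the signature in
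\textup{(3)} can be chosen of cardinality at most $|C|+\aleph_0$.
\end{thm}

Clearly (3) implies (2). Also (2) implies (1), since the greatest theory is
generated by $x\approx y$ and the finitely many identities $R(x,\dots,x)$. So
assume (1). The one-element lattice is represented by a trivial variety, and
we may suppose that $0\neq1$ in $\D$.

The plan is to give each quasi-identity $q$ a value $\mu(q)\in C$, and to
adjoin operations that derive $q_0$ from $q_1,\dots,q_m$ whenever
$\mu(q_0)\leq\mu(q_1)\vee\dots\vee\mu(q_m)$. New operations produce new
quasi-identities, whose values must again be compact, although $C$ need not be
closed under meets. We therefore work inside finite distributive
subsemilattices of $C$. This device, and the next lemma, are taken from
Pudl\'ak's work on congruence lattices of lattices \cite{P}.

\begin{lm}\label{pudlak}
Every finite set $X\subseteq C$ lies in a finite $(\vee,0)$-subsemilattice of
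$C$ that is a distributive lattice in its own order.
\end{lm}

\begin{proof}
Let $E$ be the finite sublattice of $\D$ generated by $X\cup\{0\}$. For each
join irreducible $j$ of $E$, let $j'$ be the greatest element of $E$ not above
$j$. Choose compact elements $c_j\leq j$ so large that $c_j\nleq j'$ for all
$j$, and $x=\bigvee_{j\leq x}c_j$ for all $x\in X$. Then
$e\mapsto\bigvee_{j\leq e}c_j$ is a $(\vee,0)$-embedding of $E$ into $C$ that
fixes $X$.
\end{proof}

\subsection*{The construction}
We define sets of \emph{items}
$\Lambda_0\subseteq\Lambda_1\subseteq\cdots$, with union $\Lambda$. Each item
has finitely many operation symbols of its own, and a \emph{base}, which is a
finite set of earlier items. A \emph{fragment} is a finite set of items that
includes the base of each of its members. Every base will be a fragment.
Fragments are closed under finite unions and intersections, and every finite
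set of items lies in a fragment. A \emph{$\Gamma$-algebra} is an algebra in
the symbols of the items of $\Gamma$.

Put $\Lambda_0=C$. The item $c\in C$ has empty base and two unary symbols
$f_c,g_c$. The later items are called \emph{rules}. Each rule comes with
finitely many \emph{laws}, which are quasi-identities in its own symbols and
those of its base.

Suppose that $\Lambda_n$ has been defined. To each fragment
$\Gamma\subseteq\Lambda_n$ not yet treated we attach the following data, by
induction on $|\Gamma|$.
\begin{itemize}
\item Using Lemma~\ref{pudlak}, choose a finite distributive subsemilattice
$D_\Gamma$ of $C$ containing $0$, $1$, $\Gamma\cap C$, and $D_\Delta$ for
every fragment $\Delta\subsetneq\Gamma$. For $a\in D$, let $a_\Gamma$ be the
greatest element of $D_\Gamma$ below $a$. Let $\Pi(\Gamma,a)$ be the set of
meet irreducible elements $p$ of $D_\Gamma$ with $a_\Gamma\leq p<1$.
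\item Let $\sP(\Gamma,a)$ be the quasivariety of those $\Gamma$-algebras that
satisfy the laws of the rules in $\Gamma$, satisfy $f_c(x)\approx g_c(x)$ for
all $c\in\Gamma\cap C$ with $c\leq a$, and have their $\Delta$-reducts in
$\K(\Delta,a)$ for all fragments $\Delta\subsetneq\Gamma$.
\item Put
\[
\K(\Gamma,a)=\bigvee_{p\in\Pi(\Gamma,a)}\sP(\Gamma,p).
\]
For $a=1$ this is the trivial quasivariety.
\end{itemize}
Both $\sP(\Gamma,a)$ and $\K(\Gamma,a)$ depend only on $a_\Gamma$, and both
decrease as $a$ increases. Hence $\K(\Gamma,a)\subseteq\sP(\Gamma,a)$. Note
that $\K(\varnothing,a)$ is the class of all nonempty sets when $a<1$.

Let $q$ be a quasi-identity in the symbols of $\Gamma$. The elements
$p\in\Pi(\Gamma,0)$ with $\sP(\Gamma,p)\models q$ form an up-set of
$\Pi(\Gamma,0)$. Let $\mu_\Gamma(q)$ be their meet in $D_\Gamma$. Since meet
irreducible elements of a distributive lattice are meet prime, this up-set is
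exactly $\Pi(\Gamma,\mu_\Gamma(q))$. Therefore
\begin{equation}\label{mu}
\K(\Gamma,a)\models q\iff\mu_\Gamma(q)\leq a\qquad(a\in D).
\end{equation}

To form $\Lambda_{n+1}$, adjoin all tuples $\lambda=(\Delta;q_0,\dots,q_m)$
not already present, where $\Delta\subseteq\Lambda_n$ is a fragment, $m\geq0$,
and the $q_i$ are quasi-identities in the symbols of $\Delta$ with
\[
\mu_\Delta(q_0)\leq\mu_\Delta(q_1)\vee\dots\vee\mu_\Delta(q_m).
\]
The base of $\lambda$ is $\Delta$. Write $q_i$ as
$G_i(\mathbf y_i)\Rightarrow\beta_i(\mathbf y_i)$, where $G_i$ is a finite
conjunction of equations and $\mathbf y_i$ is a nonempty list of variables,
and put $\mathbf x=\mathbf y_0$. For $1\leq i\leq m$, the rule $\lambda$ has a
list $\mathbf h_{\lambda i}$ of new symbols, one for each variable in
$\mathbf y_i$, all of arity $|\mathbf x|$. Its laws are
\begin{gather}
G_i(\mathbf h_{\lambda i}(\mathbf x))\qquad(1\leq i\leq m),\label{law1}\\
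G_0(\mathbf x)\ \&\ \beta_1(\mathbf h_{\lambda1}(\mathbf x))\ \&\cdots\&\
\beta_m(\mathbf h_{\lambda m}(\mathbf x))\implies\beta_0(\mathbf x).
\label{law2}
\end{gather}
An algebra satisfying these laws and $q_1,\dots,q_m$ also satisfies $q_0$.
This completes the recursion, and $|\Lambda|\leq|C|+\aleph_0$.

\subsection*{Models}
We must show that later laws have no new consequences in earlier symbols. Fix
$a<1$, and attach \emph{witness algebras} to the items as follows.
\begin{itemize}
\item For $c\in C$, let $\N_c(a)$ be the set $\{u_c,v_c\}$, where $u_c=v_c$ if
and only if $c\leq a$. The \emph{default values} of $f_c$ and $g_c$ are $u_c$
and $v_c$.
\item For a rule $\lambda$ as above and $1\leq i\leq m$, let
$\N_{\lambda i}(a)$ be the algebra presented in $\K(\Delta,a)$ by the
generators $\mathbf y_i$ and the relations $G_i$. The \emph{default values} of
the symbols $\mathbf h_{\lambda i}$ are the corresponding generators. Note
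that $\beta_i$ holds at these generators if and only if
$\K(\Delta,a)\models q_i$.
\end{itemize}

Let $\Gamma$ be a fragment or all of $\Lambda$. A \emph{$(\Gamma,a)$-sum} is a
$\Gamma$-algebra of the following form. Its universe is a nonempty disjoint
union of \emph{blocks} $\A_j$. Each block is labelled by a fragment
$\Gamma_j\subseteq\Gamma$, and $\A_j\in\K(\Gamma_j,a)$. Among the blocks there
is one marked copy of each witness algebra of each item in $\Gamma$, labelled
by the base of that item. An operation belonging to an item $\lambda$ is
computed in $\A_j$ if all its arguments lie in $\A_j$ and
$\lambda\in\Gamma_j$. In every other case it takes its default value in the
marked block.

For a fragment $\Delta\subseteq\Gamma$, the $\Delta$-reduct of a
$(\Gamma,a)$-sum is a $(\Delta,a)$-sum. Its blocks are the reducts of the
$\A_j$ to $\Gamma_j\cap\Delta$. These lie in $\K(\Gamma_j\cap\Delta,a)$,
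because $\K(\Gamma_j,a)\subseteq\sP(\Gamma_j,a)$.

\begin{lm}\label{sum}
If\/ $\Gamma$ is a fragment and $a<1$, then every $(\Gamma,a)$-sum belongs to
$\K(\Gamma,a)$.
\end{lm}

\begin{proof}
We use induction on $|\Gamma|$, treating all $a<1$ at once.

First we show that every $(\Gamma,a)$-sum $\A$ lies in $\sP(\Gamma,a)$. The
condition on proper reducts holds by induction. If $c\in\Gamma\cap C$ and
$c\leq a$, then $f_c$ and $g_c$ agree on each block whose label contains $c$,
and they have the same default value.

Now let $\lambda=(\Delta;q_0,\dots,q_m)\in\Gamma$, and assign elements of $\A$
to $\mathbf x$. If they lie in one block whose label contains $\lambda$, then
\eqref{law1} and \eqref{law2} are evaluated inside that block, where they
hold. Otherwise $\mathbf h_{\lambda i}(\mathbf x)$ is the list of generators
of $\N_{\lambda i}(a)$, so \eqref{law1} holds. If the premises of \eqref{law2}
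hold as well, then $\K(\Delta,a)$ satisfies $q_1,\dots,q_m$. By \eqref{mu} and
the definition of a rule, it satisfies $q_0$. Since $\Delta\subsetneq\Gamma$,
the $\Delta$-reduct of $\A$ is in $\K(\Delta,a)$, and so $\beta_0(\mathbf x)$
holds. Thus $\A\in\sP(\Gamma,a)$.

Next we decompose $\A$. Nothing changes if $a$ is replaced by $a_\Gamma$, so
assume that $a\in D_\Gamma$. For $p\in\Pi(\Gamma,a)$, form a $(\Gamma,p)$-sum
$\A^p$ with the same labels, as follows. Replace each marked block $\N_c(a)$
by $\N_c(p)$, and replace every other block $\A_j$ by its quotient modulo the
least $\K(\Gamma_j,p)$-congruence. This turns $\N_{\lambda i}(a)$ into
$\N_{\lambda i}(p)$. Distinct blocks remain disjoint and default values are
preserved, so the natural map $\A\to\A^p$ is a homomorphism. By the first part
of the proof, $\A^p\in\sP(\Gamma,p)$. It remains to show that these maps
separate any two distinct elements $b,b'$ of $\A$.

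If $b$ and $b'$ lie in different blocks, any $p\in\Pi(\Gamma,a)$ will do, and
there is one because $a<1$. If they lie in the marked block $\N_c(a)$, then
$c\nleq a$, and we choose $p\in\Pi(\Gamma,a)$ with $c\nleq p$.

Finally, suppose that they lie in some other block $\A_j$. By the definition
of $\K(\Gamma_j,a)$, they are separated by a homomorphism from $\A_j$ to a
member of $\sP(\Gamma_j,r)$, for some $r\in\Pi(\Gamma_j,a)$. As $r$ is meet
prime in $D_{\Gamma_j}$, there is a least $w\in D_{\Gamma_j}$ with
$w\nleq r$. Then $w\nleq a$, since $a_{\Gamma_j}\leq r$. Choose
$p\in\Pi(\Gamma,a)$ with $w\nleq p$. Then $w\nleq p_{\Gamma_j}$, so
$p_{\Gamma_j}\leq r$, and hence $\sP(\Gamma_j,r)\subseteq\K(\Gamma_j,p)$.
Therefore $b$ and $b'$ have different images in $\A^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{distr}]
For $a\in D$, let $\K(a)$ be the quasivariety of all $\Lambda$-algebras whose
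$\Gamma$-reduct lies in $\K(\Gamma,a)$ for every fragment $\Gamma$. Put
$\K=\K(0)$. Then $\K$ contains every $\K(a)$ and satisfies the laws of every
rule.

Let $q$ be a quasi-identity in the symbols of a fragment $\Gamma$. If $q$
holds in $\K(\Gamma,a)$, then it holds in $\K(a)$. If $q$ fails in some
$\B\in\K(\Gamma,a)$, then $a<1$, and we can form a $(\Lambda,a)$-sum having
$\B$ as a block with label $\Gamma$. This sum fails $q$, and it lies in
$\K(a)$ by Lemma~\ref{sum}. By \eqref{mu}, it follows that
$\mu(q)=\mu_\Gamma(q)$ is independent of $\Gamma$, and
\[
\K(a)\models q\iff\mu(q)\leq a.
\]
The identity $f_c(x)\approx g_c(x)$ holds in $\K(a)$ if $c\leq a$. If
$c\nleq a$, it fails in every $(\Lambda,a)$-sum at $x=u_c$. So this identity
has the value $c$. As $\D$ is algebraic, $\K(b)\subseteq\K(a)$ holds if and
only if $a\leq b$.

Let $\Q$ be any subquasivariety of $\K$, and put
$a=\bigvee\{\mu(q):\Q\models q\}$. Then $\K(a)\subseteq\Q$. Conversely,
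suppose that $\K(a)\models q_0$. Since $\mu(q_0)$ is compact, there are
$q_1,\dots,q_m$ valid in $\Q$ with
$\mu(q_0)\leq\mu(q_1)\vee\dots\vee\mu(q_m)$. If $\Delta$ is a fragment
containing all their symbols, then $(\Delta;q_0,\dots,q_m)$ is a rule. Its
laws hold in $\Q$, and so $\Q\models q_0$. Hence $\Q=\K(a)$.

Thus $a\mapsto\K(a)$ is a dual isomorphism from $\D$ onto $\op{L}_q(\K)$. The
identities $f_c(x)\approx g_c(x)$ with $c\leq a$ hold in $\K(b)$ exactly when
$a\leq b$, so they define $\K(a)$ within $\K$. Therefore $\K$ is primitive.
\end{proof}

The lattice of theories of a primitive quasivariety is always distributive;
see \cite{G}, or property (I6) in \cite{AN1}. So Theorem~\ref{distr} also
determines all the lattices of theories of primitive quasivarieties of
algebras.

\section{Coatomistic lattices and remaining questions}

Section~7 of \cite{AN1} asks whether the operators in Theorem~\ref{AN} can be
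dispensed with whenever $\QTh(\K)$ is coatomistic. It also asks about the
lattice $\op{Sub}_f\C$, consisting of the finite subsets of an infinite chain
$\C$ together with $\C$ itself. Theorem~\ref{distr} answers both questions.

\begin{cor}
Let $\C$ be a countably infinite chain. The dual of $\op{Sub}_f\C$ is
coatomistic, and it is the lattice of theories of a quasivariety of algebras
of countable signature. It is not the congruence lattice of a semilattice
$(S,+,0)$ without operators.
\end{cor}

\begin{proof}
The dual lattice $\D$ may be taken to consist of the cofinite subsets of $\C$
and the empty set. It is distributive and coatomistic. It satisfies the
ascending chain condition, so it is algebraic with all elements compact, and
Theorem~\ref{distr} applies.

Any two nonzero elements of $\D$ have a nonzero meet. On the other hand, a
semilattice with more than two elements has an element $a$ that is neither
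least nor greatest. The kernel of $x\mapsto x+a$, and the congruence whose
only nonsingleton class is ${\uparrow}a$, are both nonzero, and their meet is
zero.
\end{proof}

Theorem~\ref{exact} characterizes the lattices $\QTh(\K)$ by the existence of
a representation, and we have not found a description in purely
lattice-theoretic terms. Two cases stand out. \emph{Is it decidable whether a
finite lattice is a lattice of quasi-equational theories? Which distributive
algebraic lattices with a noncompact greatest element occur, when infinitely
many relation symbols are allowed?}

\end{document}
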